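\documentclass{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\m}{\mathfrak m}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\numberwithin{equation}{section}

\title{Dimension-Free Bias of Underdamped Langevin Sampling\\ at Every Damping Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the bias of the marginals of the stochastic gradient UBU integrator independently of the size of the system. Suppose that the target satisfies a logarithmic Sobolev inequality, and that the interactions and the gradient noise are local on a graph of subexponential growth. Then the marginal on any $k$ sites has Wasserstein-2 bias $O(\sqrt k\,(h^2+\Sigma h))$, where $h$ is the step size and $\Sigma$ measures the variance of the noise. The potential may be nonconvex, the damping rate is arbitrary, and neither the admissible step size nor the number of steps depends on the dimension. The proof feeds the numerical errors into the exact dynamics inside a backward cone and controls their effect by relative entropy. It also gives semigroup Hessian estimates at every damping rate. On a binary tree the dimension-free bound fails, even for a strongly convex potential.
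\end{abstract}

\section{Introduction}

For a potential $U$ on $\R^d$ and a damping rate $\gamma>0$, the underdamped Langevin dynamics
\begin{equation}
\D X_t=V_t\,\D t,\qquad \D V_t=-\bigl(\nabla U(X_t)+\gamma V_t\bigr)\D t+\sqrt{2\gamma}\,\D B_t
\label{eq:uld}
\end{equation}
preserves the distribution $\pi(\D z)\propto\exp(-U(x)-\frac12|v|^2)\,\D z$ of the state $z=(x,v)$. We denote its solution by $Z_t$ and its semigroup by $P_t$. The stochastic gradient UBU (SG-UBU) integrator discretizes \eqref{eq:uld} with a step size $h$ and an unbiased gradient estimator, whose variance per coordinate is of order $\Sigma$. We denote its iterates by $\mathbf Z_n$ and its invariant distribution by $\pi_h$.

Ye and Zhang \cite{YZ} prove Hessian estimates for $P_t$ and deduce that $\W_1(\pi_h,\pi)\le C(\Sigma dh+dh^2)$. They assume that $U$ is strongly convex outside a ball and that $\gamma$ exceeds a threshold. They ask whether the threshold can be removed and how the constants depend on $\gamma$. A further gap separates such bounds from practice. The factor $d$ forces the step size to shrink as the system grows, whereas simulations of large systems keep the step size fixed and measure observables of a few variables.

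This paper justifies that practice, with no convexity and no condition on $\gamma$. Group the coordinates into $N$ sites of dimension $p$, so that $d=Np$. Suppose that $\pi$ satisfies a logarithmic Sobolev inequality with constant $\rho$, and that the interactions and the gradient noise are local on a graph of subexponential growth, such as a lattice. For every $h\le h_0$ and every set $A$ of $k$ sites, Theorem~\ref{thm:main} gives
\begin{equation}
\W_2\bigl(\Law(\mathbf Z_n)_A,\pi_A\bigr)\le C\sqrt k\,\Bigl(\sqrt p\,e^{-\lambda nh/2}+ph^2+\Sigma ph\Bigr),\qquad\forall n\ge0,
\label{eq:intro}
\end{equation}
when each site starts within $O(\sqrt p)$ of its mean. The subscript $A$ denotes the marginal on $A$. The constants $C$, $\lambda$ and $h_0$ are independent of $N$, $p$ and $k$. The rate $\lambda$ is of order $\rho\min(\gamma,\gamma^{-1})$, and on a lattice $C$ and $h_0^{-1}$ are polynomial in $\gamma$, $\gamma^{-1}$ and $\rho^{-1}$.

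Thus, with exact gradients and fixed $p$, any marginal on $k$ sites is sampled to accuracy $\varepsilon$ in $O(k^{1/4}\varepsilon^{-1/2}\log(k/\varepsilon))$ steps, however large the system is. The factor $\sqrt k$ in \eqref{eq:intro} is optimal. Theorem~\ref{thm:tree} shows that the growth condition on the graph cannot be dropped.

A system with one site has no locality condition, and Corollary~\ref{cor:bias} then reads
\[
\W_2(\pi_h,\pi)\le C(\Sigma dh+dh^2)\qquad\text{for every }\gamma>0 .
\]
This is the bias bound of \cite{YZ} in a stronger distance, without the damping threshold, and with a constant polynomial in $\gamma$ and $\gamma^{-1}$. Corollary~\ref{cor:hessian} and Theorem~\ref{thm:uniform} give weighted versions of the Hessian estimate and of the uniform-in-time error, also for every $\gamma>0$.

The proof has three ingredients. The first replaces the contraction between two solutions, on which \cite{YZ} relies, by a contraction of the relative entropy that tolerates Wasserstein perturbations. The second is an auxiliary process that follows the exact dynamics and receives the numerical errors only inside a backward cone with tip $A$. Errors outside the cone hardly reach $A$, and errors inside it are damped faster than the cone widens. The third is a triangular coupling that absorbs the gradient noise into the Brownian motion on all neighborhoods of $A$ at once.

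Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:pre} sets up the problem. Section~\ref{sec:semigroup} contains the estimates for the dynamics, and Section~\ref{sec:sgubu} the results on SG-UBU. Section~\ref{sec:conclusion} lists what remains open. The proofs for Sections~\ref{sec:semigroup} and~\ref{sec:sgubu} are in Appendices~\ref{app:A} and~\ref{app:B}.

\section{Related works}
\label{sec:related}

Three lines of work are relevant: (i) convergence and regularity of the dynamics; (ii) the bias of integrators and of stochastic gradients; (iii) the bias of marginals in large systems.

At large damping rates, couplings give a Wasserstein contraction with a rate free of the dimension \cite{Schuh}. At every damping rate, hypocoercivity gives convergence in relative entropy \cite{Villani}, with optimal rates for convex potentials \cite{Lu,LiLu}, and derivative estimates in $L^2(\pi)$ \cite{Sun}. Guillin and Wang \cite{GW} prove a Bismut formula, Harnack inequalities and gradient-entropy bounds for \eqref{eq:uld}. Altschuler, Chewi and Zhang \cite{ACZ} use shifts of this kind to turn local errors into relative entropy. Our Lemma~\ref{lem:entropy} is a short consequence of the ideas in \cite{GW,ACZ}.

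The UBU integrator has strong order two \cite{SZ}, and its bias is bounded for nonconvex potentials at large damping rates in \cite{SW}. For exact gradients, Camrud, Durmus, Monmarch\'e and Stoltz \cite{CDMS} obtain second order entropy bounds for a splitting scheme under a logarithmic Sobolev inequality. Das, Nagaraj and Raj \cite{DNR} absorb stochastic gradient noise into the Gaussian noise. Paulin and Whalley \cite{PW} prove Gaussian convolution inequalities, one of them by stochastic localization, and deduce a first order bias of SG-UBU for strongly convex potentials and large damping rates. We use their idea in Lemma~\ref{lem:gauss}. These bounds concern the full state and grow with $d$.

Durmus and Eberle \cite{DE} study the dependence of the bias on the dimension for contractive chains. Chen, Cheng, Niles-Weed and Weare \cite{CCNW1} show that, for strongly log-concave targets with sparse interactions, the bias of a marginal of the overdamped Euler scheme depends on $d$ only through logarithms. They call this delocalization of bias. For the same scheme, Lacker and Zhou \cite{LZ} remove the logarithms and relax log-concavity, using a hierarchy of marginal entropies. The closest result to ours is \cite{CCNW2}, which treats underdamped schemes. It assumes strong log-concavity and a large damping rate, and its bound is of first order in $h$ with factors $\log d$. For local interactions, \eqref{eq:intro} removes both assumptions and the logarithms, reaches second order, and allows stochastic gradients. The papers \cite{LZ,CCNW2} also treat weak dense interactions, which we cover only in the exchangeable case. Combining a logarithmic Sobolev inequality with a finite speed of propagation goes back to the theory of spin systems \cite{StZ,Zeg}, and the same principle gives the stability of local observables of quantum dissipative systems \cite{Cubitt}.

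\section{Preliminaries}
\label{sec:pre}

\subsection{Notations}

The sites are $i=1,\dots,N$, and site $i$ carries $z_i=(x_i,v_i)\in\R^{2p}$. We fix a pseudometric $\dist$ on the sites. Sets of sites are nonempty. For a law $\nu$, we write $\nu_A$ for the law of $z_A=(z_i)_{i\in A}$ and $\nu P_t$ for the law of $Z_t$ when $Z_0\sim\nu$. The Euclidean Wasserstein distances are $\W_1$ and $\W_2$, and $\KL$ is the relative entropy. The solution of \eqref{eq:uld} at time $t$, started at $z$ and driven by the path $B$, is $\Phi_t(z,B)$.

For positive weights $\omega=(\omega_i)$, a vector $a$ indexed by the sites and a random vector $Y$, put
\[
|a|_\omega^2:=\sum_i\omega_i|a_i|^2,\qquad \norm{Y}_\omega^2:=\E|Y|_\omega^2 .
\]
We call $\omega$ \emph{admissible} if $\omega_i\le e^{\dist(i,j)}\omega_j$ for all $i,j$. The weights $e^{-c\,\dist(i,A)}$ with $0\le c\le1$ are admissible.

\subsection{Assumptions}

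\begin{assumption}[locality]
\label{ass:U}
The potential is in $C^3(\R^d)$. The suprema $M_{ij}$ and $M_{ijk}$ over $\R^d$ of the operator norms of the blocks $\nabla^2_{x_ix_j}U$ and $\nabla^3_{x_ix_jx_k}U$ satisfy
\[
\sum_jM_{ij}\,e^{\dist(i,j)}\le M,\qquad \sum_{j,k}M_{ijk}\le M,\qquad\forall i .
\]
\end{assumption}

\begin{assumption}[logarithmic Sobolev inequality]
\label{ass:lsi}
For some $\rho\in(0,1]$, every positive $C^1$ probability density $g$ with respect to $\pi$ satisfies
\[
\KL(g\pi\,|\,\pi)\le\frac1{2\rho}\,\pi\bigl(|\nabla g|^2/g\bigr).
\]
\end{assumption}

By the Schur test, Assumption~\ref{ass:U} bounds the operator norms of $\nabla^2U$ and $\nabla^3U$ by $M$. For $N=1$ it says nothing more. By tensorization, Assumption~\ref{ass:lsi} only needs to be checked for the position marginal.

The potentials of \cite{YZ} are bounded perturbations of strongly convex ones \cite[proof of Lemma~9]{YZ}. Hence they satisfy Assumption~\ref{ass:lsi} with $\rho$ free of $d$, by the Bakry--\'Emery and Holley--Stroock criteria \cite{BGL}. Weakly coupled double wells on a lattice satisfy it uniformly in $N$ \cite{OR}, although they are not convex outside any ball.

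Assumption~\ref{ass:lsi} implies the Poincar\'e inequality with constant $\rho^{-1}$ and the transport inequality \cite{OV}
\begin{equation}
\W_2^2(\nu,\pi)\le\frac2\rho\,\KL(\nu\,|\,\pi).
\label{eq:T2}
\end{equation}
We translate $x$ so that $\pi$ has mean zero. The Poincar\'e inequality and $\pi(\nabla U)=0$ then give
\begin{equation}
\pi(|z_i|^2)\le\frac{2p}\rho,\qquad |\nabla_{x_i}U(0)|\le\sum_jM_{ij}\,\pi(|x_j|)\le M\sqrt{p/\rho}.
\label{eq:moments}
\end{equation}

Define a time scale, a spatial decay rate and a temporal decay rate by
\begin{equation}
\tau:=\frac1{1+M+\gamma},\qquad \mu:=10^{-6}\rho\gamma\tau^3,\qquad \lambda:=\frac\mu\tau=\frac{10^{-6}\rho\gamma}{(1+M+\gamma)^2}.
\label{eq:rates}
\end{equation}
Note that $\mu\le10^{-6}$. To a set $A$ we attach an effective volume, a weight and a local size,
\begin{equation}
\V(A):=\sum_ie^{-\mu\,\dist(i,A)},\qquad w_i:=e^{-2\mu\,\dist(i,A)},\qquad \m(z)^2:=\sum_iw_i\bigl(p+|z_i|^2\bigr).
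\label{eq:volume}
\end{equation}
Always $1\le\V(A)\le N$, and
\begin{equation}
\V(A)\le\V_*|A|,\qquad \V_*:=\max_i\sum_je^{-\mu\,\dist(i,j)}.
\label{eq:growth}
\end{equation}
If the number of sites in a ball of radius $r$ is bounded by a fixed subexponential function of $r$, then $\V_*$ is bounded uniformly in $N$. For subsets of $\mathbb Z^D$, $\V_*=O(\mu^{-D})$.

Below, $C$ is a constant bounded by a universal polynomial in $M$, $\gamma$, $\gamma^{-1}$, $\rho^{-1}$ and the integer $q$ of Assumption~\ref{ass:noise}. Its value may change between lines. It never depends on $N$, $p$, $A$, $h$, $\Sigma$ or the initial law.

\section{Semigroup estimates at every damping rate}
\label{sec:semigroup}

Assumptions~\ref{ass:U} and~\ref{ass:lsi} are in force throughout this section.

\subsection{Propagation and entropy contraction}

Applied with a decaying weight, the first lemma says that a perturbation travels at finite speed.

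\begin{lemma}
\label{lem:propagation}
Let $\omega$ be admissible. Every matrix $H$ with blocks $\norm{H_{ij}}\le M_{ij}$ satisfies $|Ha|_\omega\le M|a|_\omega$. Moreover, for every continuous path $B$,
\[
|\Phi_t(z,B)-\Phi_t(z',B)|_\omega\le e^{t/(2\tau)}|z-z'|_\omega,\qquad\forall t\ge0 .
\]
\emph{(Proof in Appendix~\ref{app:propagation}.)}
\end{lemma}

The second lemma contracts the relative entropy in a short time, even if the initial law is first perturbed in $\W_2$.

\begin{lemma}
\label{lem:entropy}
Let $b\in[\tau/2,\tau]$ and $c_*:=2000/(\gamma\tau^3)$. All laws $\nu,\nu'$ with finite second moments satisfy
\begin{equation}
\KL(\nu'P_b\,|\,\pi)\le e^{-24\mu}\Bigl(\KL(\nu\,|\,\pi)+c_*\W_2^2(\nu,\nu')\Bigr).
\label{eq:entropy}
\end{equation}
\emph{(Proof in Appendix~\ref{app:entropy}.)}
\end{lemma}

\subsection{From errors in finite time to errors of marginals}

The next theorem applies to any process that approximates \eqref{eq:uld} on short time intervals. The process need not be Markov, and no contraction is assumed for it.

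\begin{theorem}[transfer]
\label{thm:transfer}
Let $b\in[\tau/2,\tau]$ and let $(\mathcal F^k)_{k\ge0}$ be a filtration. For $k\ge1$, let $B^k$ be a Brownian path on $[0,b]$ that is $\mathcal F^k$-measurable and independent of $\mathcal F^{k-1}$. Let $(Z^k)_{k\ge0}$ be adapted and square integrable, and let $Z^*\sim\pi$ be $\mathcal F^0$-measurable. Put
\[
\Delta^0:=Z^0-Z^*,\qquad \Delta^k:=Z^k-\Phi_b(Z^{k-1},B^k),\quad k\ge1 .
\]
Then, for every set of sites $\Lambda$ and every $n\ge0$,
\begin{equation}
\W_2^2\bigl(\Law(Z^n)_\Lambda,\pi_\Lambda\bigr)\le\frac1\mu\sum_{k=0}^n\sum_ie^{-4\mu(n-k+\dist(i,\Lambda))}\,\E|\Delta_i^k|^2 .
\label{eq:transfer}
\end{equation}
\emph{(Proof in Appendix~\ref{app:transfer}.)}
\end{theorem}

Thus an error is discounted exponentially in its age and in its distance to $\Lambda$.

\subsection{Gradient and Hessian estimates}

Applying Theorem~\ref{thm:transfer} to the exact solution gives the following estimates.

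\begin{corollary}[Hessian]
\label{cor:hessian}
Let $f\in C^1(\R^{2d})$ depend only on $z_A$, with $|\nabla f|\le1$. Then, for every $z$,
\begin{align}
\sum_iw_i^{-1}|\nabla_{z_i}P_tf(z)|^2&\le Ce^{-\lambda t}\,\m(z)^2,&&\forall t\ge0,\label{eq:gradient}\\
\norm{\nabla^2P_tf(z)}&\le Ce^{-2\lambda t}\,\m(z),&&\forall t\ge2\tau.\label{eq:hessian}
\end{align}
\emph{(Proof in Appendix~\ref{app:hessian}.)}
\end{corollary}

For $t\le2\tau$, the short-time bounds of \cite[Theorem~1]{YZ} apply, since they need no damping condition. Unlike the long-time bounds of \cite{YZ}, ours carry the factor $\m(z)$. Its mean square under $\pi$ is at most $Cp\V(A)$.

\section{Dimension-free error in stochastic gradient sampling}
\label{sec:sgubu}

\subsection{SG-UBU integrator}

Let $t_n:=nh$ and $t_n':=t_n+h/2$. One step of SG-UBU follows the dynamics without force for half a step, applies a kick, and follows the dynamics without force again. Equivalently, $\mathbf Z_n=(\mathbf X(t_n),\mathbf V(t_n))$, where $\dot{\mathbf X}=\mathbf V$ and, for $t\in[t_n,t_{n+1}]$,
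\begin{equation}
\mathbf V(t)=\mathbf V(t_n)-\gamma\int_{t_n}^t\mathbf V(s)\,\D s+\sqrt{2\gamma}\,(B_t-B_{t_n})-h\bigl(\nabla U(\mathbf Y_n)+\eta_n\bigr)\mathbf 1_{\{t\ge t_n'\}} .
\label{eq:sgubu}
\end{equation}
Here $\mathbf Y_n:=\mathbf X(t_n')$, and $\eta_n:=\eta(\mathbf Y_n;\xi_n)$ is the gradient noise, with $\eta$ jointly measurable. The variables $\xi_n$ are i.i.d., and $\mathbf Z_0$, $(\xi_n)$ and $B$ are independent.

\begin{assumption}[noise]
\label{ass:noise}
There are sets $S_\alpha$ of at most $\ell$ sites, with each site in at most $q$ of them, such that the following holds for every $x$. The noise is a sum $\eta(x;\xi)=\sum_\alpha\eta^\alpha$ of independent centered vectors, $\eta^\alpha$ vanishes outside $S_\alpha$, and
\[
\E|\eta_i^\alpha|^4\le\Sigma^2p^2,\qquad\forall i,\alpha .
\]
\end{assumption}

When local interaction terms are subsampled independently, $\ell$ and $q$ are bounded. A single term, with $q=1$ and $\ell=N$, allows arbitrary correlations between the sites. No continuity in $x$ is needed.

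\subsection{Error analysis results}

For a set $A$, define the size of the initial state and the error scale
\begin{equation}
\mathcal E_0:=\E\,\m(\mathbf Z_0)^2,\qquad \delta^2:=p^2\,\V(A)\Bigl(h^4+\Sigma^2h^2\min\{\ell,\V(A)\}\Bigr).
\label{eq:delta}
\end{equation}

\begin{theorem}[error of marginals]
\label{thm:main}
Under Assumptions~\ref{ass:U}--\ref{ass:noise}, for every $\gamma>0$ there is $h_0\ge C^{-1}$ with the following property. For every $h\le h_0$, every square integrable $\mathbf Z_0$ and every set of sites $A$,
\begin{equation}
\W_2^2\bigl(\Law(\mathbf Z_n)_A,\pi_A\bigr)\le C\bigl(e^{-\lambda nh}\mathcal E_0+\delta^2\bigr),\qquad\forall n\ge0 .
\label{eq:main}
\end{equation}
\emph{(Proof in Appendix~\ref{app:main}.)}
\end{theorem}

If $\V_*$ and $\ell$ are bounded and $\E|(\mathbf Z_0)_i|^2=O(p)$ uniformly in $i$, then \eqref{eq:growth} and \eqref{eq:main} give \eqref{eq:intro}.

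\begin{corollary}[numerical bias]
\label{cor:bias}
Under Assumptions~\ref{ass:U}--\ref{ass:noise}, for $h\le h_0$, SG-UBU has a unique invariant distribution $\pi_h$, and $\W_2((\pi_h)_A,\pi_A)\le C\delta$ for every $A$. In particular, if $|A|=k$,
\begin{equation}
\W_2\bigl((\pi_h)_A,\pi_A\bigr)\le Cp\sqrt{\V_*k}\,\Bigl(h^2+\Sigma h\sqrt{\min\{\ell,\V_*k\}}\Bigr).
\label{eq:bias}
\end{equation}
\emph{(Proof in Appendix~\ref{app:main}.)}
\end{corollary}

The right side of \eqref{eq:bias} stays bounded as $N\to\infty$ with $\V_*$ bounded, even for arbitrarily correlated noise.

Mean-field potentials satisfy Assumption~\ref{ass:U} with $\dist\equiv0$. If $\pi$ and $\pi_h$ are exchangeable, symmetrizing an optimal coupling gives $\W_2^2((\pi_h)_A,\pi_A)\le\frac kN\W_2^2(\pi_h,\pi)$. Corollary~\ref{cor:bias} for the set of all sites then bounds the bias on $k$ sites by $Cp\sqrt k\,(h^2+\Sigma h\sqrt\ell)$.

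We can also compare the numerical and the exact solution at all times.

\begin{theorem}[uniform-in-time error]
\label{thm:uniform}
In the setting of Theorem~\ref{thm:main}, let $Z_t$ solve \eqref{eq:uld} with $Z_0=\mathbf Z_0$. Then
\[
\sup_{n\ge0}\W_1\bigl(\Law(\mathbf Z_n)_A,\Law(Z_{nh})_A\bigr)\le C\bigl(\sqrt{\mathcal E_0}+\delta\bigr)\bigl(h\sqrt{\mathcal E_0}+\delta\bigr).
\]
\emph{(Proof in Appendix~\ref{app:uniform}.)}
\end{theorem}

This bound is of first order in $h$ and involves $N$ only through $\V(A)$ and $\mathcal E_0$. For $N=1$ its dependence on $d$ is weaker than that of \cite[Theorem~5]{YZ}, and it does not recover second order when $\Sigma=0$.

\subsection{Sharpness}

For $N$ independent copies of one site, with independent noises, $\pi_h$ and $\pi$ are product measures. The squared bias on $k$ sites is then $k$ times that of one site, so the factor $\sqrt k$ is optimal. The order $h$ of the noise term is attained for a Gaussian target \cite{PW}. The next result shows that bounded degree cannot replace the growth condition.

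\begin{theorem}[trees]
\label{thm:tree}
For every $\kappa\in(0,\frac12)$ there are $M,\rho,\gamma,c>0$ with the following property. On the complete binary tree of any depth, with the graph distance and $p=1$, there is a strongly convex potential that satisfies Assumptions~\ref{ass:U} and~\ref{ass:lsi} with these constants. For the noise $\eta\sim\mathcal N(0,I_d)$, the position $x_o$ of the root satisfies
\[
\lim_{h\to0}\frac{\pi_h(x_o)-\pi(x_o)}h\ge cN^\kappa .
\]
\emph{(Proof in Appendix~\ref{app:tree}.)}
\end{theorem}

\section{Conclusion}
\label{sec:conclusion}

For local interactions on graphs of subexponential growth, a logarithmic Sobolev inequality alone makes the bias of SG-UBU on a marginal independent of the size of the system. This holds at every damping rate, with the same orders in $h$ as for a single site and the optimal power of the number of sites. On trees it fails. For general potentials with bounded second and third derivatives, the bias bound of \cite{YZ} holds in $\W_2$ without a damping threshold.

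We have not optimized the polynomial dependence on $\gamma$ and $\rho$, and we have not extended the explicit bias coefficient of \cite{YZ} to small damping rates. Dense interactions without symmetry, unbounded Hessians, and fluids, whose logarithmic Sobolev constant degenerates with the volume, are not covered.

\appendix

\section{Proofs of the semigroup estimates}
\label{app:A}

\subsection{Proof of Lemma~\ref{lem:propagation}}
\label{app:propagation}

The Cauchy--Schwarz inequality, admissibility and $M_{ij}=M_{ji}$ give
\[
|Ha|_\omega^2\le M\sum_{i,j}\omega_iM_{ij}|a_j|^2\le M\sum_j\omega_j|a_j|^2\sum_iM_{ij}e^{\dist(i,j)}\le M^2|a|_\omega^2 .
\]
The difference $(a,a')$ of two solutions with the same driving path solves
\begin{equation}
\dot a=a',\qquad \dot a'=-H_ta-\gamma a',
\label{eq:linear}
\end{equation}
where $H_t$ is an average of Hessians of $U$. Hence
\[
\frac{\D}{\D t}|(a,a')|_\omega^2\le2(1+M)|a|_\omega|a'|_\omega\le\tau^{-1}|(a,a')|_\omega^2,
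\]
and Gr\"onwall's inequality concludes. \qed

\subsection{Proof of Lemma~\ref{lem:entropy}}
\label{app:entropy}

Let $t\in[\tau/4,\tau]$, and let $Z_s$ start at $z$. For $y=(y^x,y^v)\in\R^{2d}$ we use the cubic shift of \cite{GW,YZ},
\[
\bar y(s):=\Bigl(1-\frac st\Bigr)^2\Bigl[\Bigl(1+\frac{2s}t\Bigr)y^x+s\,y^v\Bigr].
\]
The pair $(\bar y,\dot{\bar y})$ equals $y$ at $s=0$ and vanishes at $s=t$. On $[0,t]$,
\[
|\bar y|\le|y^x|+t|y^v|,\qquad |\dot{\bar y}|\le2t^{-1}|y^x|+|y^v|,\qquad |\ddot{\bar y}|\le6t^{-2}|y^x|+4t^{-1}|y^v| .
\]
Define the adapted processes
\[
u_s:=\frac{\nabla U(X_s+\bar y)-\nabla U(X_s)+\gamma\dot{\bar y}+\ddot{\bar y}}{\sqrt{2\gamma}},\qquad
u_s^0:=\frac{\nabla^2U(X_s)\bar y+\gamma\dot{\bar y}+\ddot{\bar y}}{\sqrt{2\gamma}} .
\]
Since $t$, $Mt$ and $\gamma t$ are at most $1$, both numerators are bounded by $9t^{-2}|y^x|+6t^{-1}|y^v|\le11t^{-2}|y|$. Therefore, on every path,
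\begin{equation}
\max\Bigl\{\frac12\int_0^t|u_s|^2\D s,\ \frac12\int_0^t|u^0_s|^2\D s\Bigr\}\le\frac{121\,|y|^2}{4\gamma t^3}\le c_*|y|^2 .
\label{eq:cost}
\end{equation}

\medskip\noindent\textbf{Step 1: perturbation.}
The process $Z_s+(\bar y(s),\dot{\bar y}(s))$ starts at $z+y$, ends at $Z_t$, and solves \eqref{eq:uld} driven by $B+\int_0^\cdot u_s\,\D s$. Girsanov's theorem and \eqref{eq:cost} give
\[
\KL(\delta_{z+y}P_t\,|\,\delta_zP_t)\le c_*|y|^2 .
\]
Let $(Z,Z')$ be an optimal coupling of $\nu$ and $\nu'$, and given this pair let $Z''\sim\delta_{Z'}P_t$. Compare the law of $(Z,Z'')$ with $\pi(\D z)\,\delta_zP_t(\D z'')$. By the chain rule and the convexity of $\KL$, their relative entropy is at most $\KL(\nu|\pi)+c_*\E|Z-Z'|^2$. Their second marginals are $\nu'P_t$ and $\pi$, so
\begin{equation}
\KL(\nu'P_t\,|\,\pi)\le\KL(\nu\,|\,\pi)+c_*\W_2^2(\nu,\nu').
\label{eq:step1}
\end{equation}

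\medskip\noindent\textbf{Step 2: contraction.}
If $g\in C^1$ has bounded gradient, then so does $P_tg$, and the Bismut formula \cite{GW}, \cite[Lemmas~2 and~3]{YZ} states that
\begin{equation}
\nabla P_tg(z)\cdot y=-\E\bigl[g(Z_t)\,\mathcal M_y\bigr],\qquad \mathcal M_y:=\int_0^tu_s^0\cdot\D B_s .
\label{eq:bel}
\end{equation}
By \eqref{eq:cost}, $\E\mathcal M_y^2\le2c_*|y|^2$ and $\E e^{\theta\mathcal M_y}\le e^{\theta^2c_*|y|^2}$ for all real $\theta$.

Suppose also that $g$ is a probability density with respect to $\pi$, bounded above and away from zero. Put $G:=g(Z_t)/P_tg(z)$. The entropy inequality gives $\theta\,\E[G\mathcal M_y]\le\E[G\log G]+\theta^2c_*|y|^2$. Optimizing in $\theta$ and $y$ yields
\[
\frac{|\nabla P_tg|^2}{P_tg}\le4c_*\bigl(P_t(g\log g)-P_tg\log P_tg\bigr).
\]
Integrate against $\pi$ and apply Assumption~\ref{ass:lsi} to $P_tg$. Since $\rho/(2c_*)=250\mu$, we obtain
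\[
\pi(P_tg\log P_tg)\le\frac{\pi(g\log g)}{1+250\mu}\le e^{-24\mu}\,\pi(g\log g).
\]
Every density of finite entropy is an $L^1(\pi)$ limit of such densities, with convergent entropies. By lower semicontinuity, the bound holds for all of them.

The density of $(g\pi)P_t$ is $\mathcal RP_t\mathcal Rg$, where $\mathcal Rg(x,v)=g(x,-v)$, and $\mathcal R$ preserves the entropy. Hence $\KL(\nu P_t|\pi)\le e^{-24\mu}\KL(\nu|\pi)$ for every $\nu$. Applying this bound after \eqref{eq:step1}, both with $t=b/2$, proves \eqref{eq:entropy}. \qed

\subsection{Proof of Theorem~\ref{thm:transfer}}
\label{app:transfer}

Write $r_i:=\dist(i,\Lambda)$. Split $\Delta^k=\Delta^k_{\rm in}+\Delta^k_{\rm out}$, where $\Delta^k_{\rm in}$ keeps the sites with $r_i\le3(n-k)$. Define the adapted process
\[
Y^0:=Z^*+\Delta^0_{\rm in},\qquad Y^k:=\Phi_b(Y^{k-1},B^k)+\Delta^k_{\rm in},\quad1\le k\le n .
\]
The errors added to $Y^k$ are those made along $Z^k$.

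\medskip\noindent\textbf{Step 1: $Y^n$ is close to $\pi$ in law.}
Let $\nu_k:=\Law(Y^k)$ and $a_k:=\E|\Delta^k_{\rm in}|^2$. Put $\bar\nu_0:=\pi$ and $\bar\nu_k:=\nu_{k-1}P_b$ for $k\ge1$. Since $B^k$ is independent of $Y^{k-1}$, the variable $Y^k-\Delta^k_{\rm in}$ has the law $\bar\nu_k$. Thus $\W_2^2(\bar\nu_k,\nu_k)\le a_k$, and Lemma~\ref{lem:entropy} gives
\[
\KL(\bar\nu_{k+1}\,|\,\pi)\le e^{-24\mu}\bigl(\KL(\bar\nu_k\,|\,\pi)+c_*a_k\bigr).
\]
Iterate from $\KL(\bar\nu_0|\pi)=0$, and use \eqref{eq:T2} and $4c_*/\rho=1/(125\mu)\ge2$. This gives
\[
\W_2^2(\nu_n,\pi)\le2a_n+\frac4\rho\KL(\bar\nu_n\,|\,\pi)\le\frac1{125\mu}\sum_{k=0}^ne^{-24\mu(n-k)}a_k .
\]
Inside the cone, $24(n-k)\ge4(n-k+r_i)$. So the last sum is at most the double sum $\mathcal S$ in \eqref{eq:transfer}.

\medskip\noindent\textbf{Step 2: $Y^n$ is close to $Z^n$ on $\Lambda$.}
Let $\omega_i:=e^{-r_i}$ and $\omega_i':=e^{-r_i/6}$. We have $Z^0-Y^0=\Delta^0_{\rm out}$, and Lemma~\ref{lem:propagation} gives
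\[
|Z^k-Y^k|_\omega\le e^{1/2}|Z^{k-1}-Y^{k-1}|_\omega+|\Delta^k_{\rm out}|_\omega .
\]
If $r_i>3j$, then $\omega_i\le e^{-5j/2}\omega_i'$. Hence
\[
|Z^n-Y^n|_\omega\le\sum_{j=0}^ne^{j/2}|\Delta^{n-j}_{\rm out}|_\omega\le\sum_{j=0}^ne^{-3j/4}|\Delta^{n-j}|_{\omega'} .
\]
Since $\sum_je^{-3j/4}\le2$ and $4\mu\le\frac16$, the Cauchy--Schwarz inequality gives $\norm{Z^n-Y^n}_\omega^2\le2\mathcal S$.

As $\omega_i=1$ on $\Lambda$, the two steps bound the left side of \eqref{eq:transfer} by $\frac2{125\mu}\mathcal S+4\mathcal S\le\mathcal S/\mu$. \qed

\subsection{Proof of Corollary~\ref{cor:hessian}}
\label{app:hessian}

Let $\tilde Z\sim\pi$ be independent of $B$. For $s\le2\tau$, Lemma~\ref{lem:propagation} and \eqref{eq:moments} give
\begin{equation}
\norm{\Phi_s(z,B)-\Phi_s(\tilde Z,B)}_w\le C\m(z),\qquad\text{and hence}\qquad P_s(\m^2)\le C\m^2 .
\label{eq:short}
\end{equation}
Write $t=s+n\tau$ with $0\le s<\tau$. Apply Theorem~\ref{thm:transfer} with $b=\tau$, $\Lambda=A$, $Z^k=\Phi_{s+k\tau}(z,B)$ and $Z^*=\Phi_s(\tilde Z,B)$. Only $\Delta^0$ is nonzero, so
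\begin{equation}
|P_tf(z)-\pi(f)|\le\W_2\bigl((\delta_zP_t)_A,\pi_A\bigr)\le Ce^{-2\lambda t}\m(z).
\label{eq:decay}
\end{equation}

For $t\ge2\tau$, put $\psi_0:=P_{t-2\tau}f-\pi(f)$ and $\psi:=P_\tau\psi_0$, so that $P_tf=P_\tau\psi+\pi(f)$. Formula \eqref{eq:bel} at time $\tau$ gives
\[
|\nabla\psi|^2\le2c_*P_\tau(\psi_0^2),\qquad |\nabla P_\tau\psi|^2\le2c_*P_\tau(\psi^2).
\]
Let $J_s:=\partial_zZ_s$. It is shown in \cite[Appendix~A.4]{YZ} that \eqref{eq:bel} can be differentiated in $z$, with the result
\[
\nabla^2P_\tau\psi(z)[y,y']=-\E\bigl[(\nabla\psi(Z_\tau)\cdot J_\tau y')\,\mathcal M_y\bigr]
-\frac1{\sqrt{2\gamma}}\E\Bigl[\psi(Z_\tau)\int_0^\tau\nabla^3U(X_s)[(J_sy')^x,\bar y(s)]\cdot\D B_s\Bigr].
\]
Here $\norm{J_s}\le e^{1/2}$ by Lemma~\ref{lem:propagation}, and $\norm{\nabla^3U}\le M$. By the Cauchy--Schwarz inequality, \eqref{eq:short} and \eqref{eq:decay},
\[
|\nabla P_tf|^2+\norm{\nabla^2P_tf}^2\le CP_{2\tau}(\psi_0^2)\le Ce^{-4\lambda t}\m^2 .
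\]
This proves \eqref{eq:hessian}.

Since $f$ depends only on $z_A$, Lemma~\ref{lem:propagation} with $\omega_i=e^{-\dist(i,A)}$ gives, by duality,
\[
\sum_ie^{\dist(i,A)}|\nabla_{z_i}P_tf|^2\le e^{t/\tau},\qquad\forall t\ge0 .
\]
As $\m\ge1$, the bound $|\nabla P_tf|^2\le Ce^{-4\lambda t}\m^2$ therefore also holds for $t\le2\tau$. H\"older's inequality between the two gradient bounds gives
\[
\sum_ie^{2\mu\,\dist(i,A)}|\nabla_{z_i}P_tf|^2\le e^{2\mu t/\tau}\bigl(Ce^{-4\lambda t}\m^2\bigr)^{1-2\mu}\le Ce^{-\lambda t}\m^2,
\]
which is \eqref{eq:gradient}. \qed

\section{Proofs of the error estimates}
\label{app:B}

We fix $A$ and $h\le\tau/2$, and abbreviate $\V:=\V(A)$. For integers $r\ge0$, let $A_r:=\{i:\dist(i,A)\le r\}$. Then
\begin{equation}
w_i\le e^{2\mu}\sum_{r:\,i\in A_r}e^{-2\mu r},\qquad |A_r|\le e^{\mu r}\V,\qquad \sum_re^{-\mu r}|A_r|\le C\V .
\label{eq:layers}
\end{equation}
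We estimate the errors on all these neighborhoods together, through
\[
D_n:=\sum_{r\ge0}e^{-2\mu r}\,\W_2^2\bigl(\Law(\mathbf Z_n)_{A_r},\pi_{A_r}\bigr).
\]
The squared distance on $A_r$ dominates the sum of the squared distances on its sites. Hence \eqref{eq:layers} and \eqref{eq:moments} give
\begin{equation}
\sum_iw_i\,\W_2^2\bigl(\Law(\mathbf Z_n)_{\{i\}},\pi_{\{i\}}\bigr)\le2D_n,\qquad \norm{\mathbf Z_n}_w^2\le C\Bigl(p\sum_iw_i+D_n\Bigr).
\label{eq:sites}
\end{equation}

\subsection{Absorbing the gradient noise}

\begin{lemma}
\label{lem:gauss}
Let $\eta=\eta(x;\xi)$, let $G\sim\mathcal N(0,I_d)$ be independent of $\xi$, and let $\zeta:=G-\sigma\eta$ with $\sigma>0$. There is a map $T_x(\zeta)$, measurable in $(x,\zeta)$, such that $T_x(\zeta)\sim\mathcal N(0,I_d)$ and
\[
\norm{\zeta-T_x(\zeta)}_w^2\le C\sigma^4\Sigma^2p^2\,\V\min\{\ell,\V\}.
\]
\end{lemma}

\begin{proof}
We write $\mathcal N$ for the standard Gaussian law in any dimension.

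\medskip\noindent\textbf{Step 1.} We show that a centered vector $\Xi$, independent of $G\sim\mathcal N$, satisfies
\begin{equation}
\KL\bigl(\Law(G+\Xi)\,|\,\mathcal N\bigr)\le\tfrac14\E|\Xi|^4 .
\label{eq:convolution}
\end{equation}
By truncation, recentering and lower semicontinuity, we may assume that $\Xi$ is bounded. Let $\Theta_t:=t\Xi+\beta_t$, with an independent Brownian motion $\beta$. Given the path of $\Theta$ up to time $t$, the law of $\Xi$ is its original law tilted by $\exp(\Xi\cdot\Theta_t-t|\Xi|^2/2)$. Let $a_t$ and $\Gamma_t$ be the mean and covariance of this law.

The innovation $\tilde\beta_t:=\Theta_t-\int_0^ta_s\D s$ is a Brownian motion, and It\^o's formula gives $\D a_t=\Gamma_t\D\tilde\beta_t$ with $a_0=0$. The Frobenius norm of $\Gamma_t$ is at most the conditional mean of $|\Xi|^2$. Hence $\E|a_t|^2\le t\,\E|\Xi|^4$. By Girsanov's theorem, $\KL(\Law(\Theta_1)|\mathcal N)\le\frac12\int_0^1\E|a_t|^2\D t$, which gives \eqref{eq:convolution}.

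\medskip\noindent\textbf{Step 2.} In law, $G=G^0+q^{-1/2}\sum_\alpha G^\alpha$. Here $G^\alpha$ is standard Gaussian on $S_\alpha$, $G^0$ is Gaussian with the remaining variance at each site, and all terms are independent. For any set $\Lambda$, the data processing inequality and \eqref{eq:convolution} give
\begin{equation}
\KL\bigl(\Law(\zeta_\Lambda)\,|\,\mathcal N\bigr)\le\frac{q^2\sigma^4}4\sum_\alpha\E|\eta^\alpha_\Lambda|^4\le\frac{q^3\sigma^4}4\Sigma^2p^2\,|\Lambda|\min\{\ell,|\Lambda|\}.
\label{eq:marginalKL}
\end{equation}
We used $\E|\eta^\alpha_\Lambda|^4\le\Sigma^2p^2|S_\alpha\cap\Lambda|^2$ and $\sum_\alpha|S_\alpha\cap\Lambda|\le q|\Lambda|$.

\medskip\noindent\textbf{Step 3.} Order the $d$ scalar coordinates by nondecreasing distance of their sites to $A$. Let $T_x$ be the Knothe--Rosenblatt map from $\Law(\zeta)$ to $\mathcal N$ in this order. Its $j$th component is the increasing map that sends the conditional law of the $j$th coordinate, given the earlier ones, to $\mathcal N(0,1)$. The density of $\zeta$ is positive and jointly measurable in $(x,\zeta)$, so $T_x$ is well defined and measurable.

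Talagrand's inequality in one dimension \cite{Tal} bounds the quadratic cost of each component by twice the corresponding conditional relative entropy. Each $A_r$ is an initial segment of the order. Summing over this segment and using the chain rule gives
\[
\E\bigl|(\zeta-T_x(\zeta))_{A_r}\bigr|^2\le2\,\KL\bigl(\Law(\zeta_{A_r})\,|\,\mathcal N\bigr)\qquad\text{for all } r .
\]
Multiply by $e^{-2\mu r}$, sum over $r$, and use \eqref{eq:marginalKL} and \eqref{eq:layers}.
\end{proof}

We use Lemma~\ref{lem:gauss} to construct a new Brownian motion. Let $\tilde Z\sim\pi$ be independent of everything else. Let $\mathcal F_n$ be generated by $\tilde Z$, $\mathbf Z_0$, $\xi_0,\dots,\xi_{n-1}$ and $B$ up to time $t_n$. Let $\mathcal F_n'$ also contain $B$ up to time $t_n'$. With $\sigma:=\sqrt{h/\gamma}$, set
\[
G_n:=\frac{B_{t_{n+1}}-B_{t_n'}}{\sqrt{h/2}},\qquad G_n':=T_{\mathbf Y_n}(G_n-\sigma\eta_n),\qquad
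\D B_t':=\D B_t+\sum_n\frac{G_n'-G_n}{\sqrt{h/2}}\,\mathbf 1_{[t_n',t_{n+1}]}(t)\,\D t .
\]
On $[t_n',t_{n+1}]$, the path $B'$ has the increment $\sqrt{h/2}\,G_n'$ and the same bridge as $B$. Given $\mathcal F_n'$, the vector $G_n'$ is standard Gaussian, and the bridge is independent of $(\mathcal F_n',G_n,\xi_n)$. Therefore the increments of $B'$ on $[t_n,t_{n+1}]$ form a Brownian path that is $\mathcal F_{n+1}$-measurable and independent of $\mathcal F_n$. The residual
\[
\mathfrak r_n:=\sqrt{\gamma h}\,(G_n-G_n')-h\eta_n=\sqrt{\gamma h}\,(G_n-\sigma\eta_n-G_n')
\]
satisfies, by Lemma~\ref{lem:gauss} and \eqref{eq:delta},
\begin{equation}
\E[\mathfrak r_n\,|\,\mathcal F_n]=0,\qquad \norm{\mathfrak r_n}_w\le C\sqrt h\,\delta .
\label{eq:residual}
\end{equation}

\subsection{Error on a short time interval}

For $n_1\le n_2$, let $\Phi'_{n_1,n_2}$ be the solution map of \eqref{eq:uld} from time $t_{n_1}$ to time $t_{n_2}$, driven by $B'$. The next lemma needs no moment bound for the numerical solution. Its last term will be absorbed by induction.

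\begin{lemma}
\label{lem:block}
If $(n_2-n_1)h\le\tau$, then
\[
\norm{\mathbf Z_{n_2}-\Phi'_{n_1,n_2}(\mathbf Z_{n_1})}_w\le C\bar\delta,\qquad \bar\delta^2:=\delta^2+h^2\max_{n_1\le n<n_2}D_n,
\]
where an empty maximum is zero.
\end{lemma}

\begin{proof}
Let $n_1\le n<n_2$ and $Q_n^2:=(1+\Sigma)p\V+D_n$. Assumption~\ref{ass:noise} gives $\norm{\eta_n}_w^2\le q\Sigma p\V$. We solve the linear equation \eqref{eq:sgubu} on the two half steps in turn. With \eqref{eq:moments}, \eqref{eq:sites} and Lemma~\ref{lem:propagation}, this gives
\begin{equation}
\norm{\nabla U(\mathbf Y_n)}_w+\norm{\eta_n}_w+\sup_{t\in[t_n,t_{n+1}]}\norm{\mathbf V(t)}_w\le CQ_n .
\label{eq:instep}
\end{equation}
Since $2h^3\Sigma p\le h^4p^2+h^2\Sigma^2$, we also have
\begin{equation}
h^2Q_n+h^2p\sqrt\V+h\sqrt{D_n}+h^{3/2}\norm{\eta_n}_w\le C\bar\delta .
\label{eq:scales}
\end{equation}

Call a sequence of $\mathcal F_{n+1}$-measurable vectors \emph{small} if each is the sum of two such vectors: one with conditional mean zero given $\mathcal F_n$ and norm $\norm\cdot_w\le C\sqrt h\,\bar\delta$, and one with norm at most $Ch\bar\delta$. Martingale differences are orthogonal and $n_2-n_1\le1/h$. Hence all partial sums of a small sequence have norm at most $C\bar\delta$. By \eqref{eq:residual}, $\mathfrak r_n$ is small.

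\medskip\noindent\textbf{Step 1: the quadrature error is small.}
Put
\[
\mathfrak q_n:=\int_{t_n}^{t_{n+1}}\bigl(\nabla U(\mathbf X(t))-\nabla U(\mathbf Y_n)\bigr)\D t .
\]
By \eqref{eq:sgubu}, the displacement during the step is
\[
a(t):=\mathbf X(t)-\mathbf X(t_n)=(t-t_n)\mathbf V(t_n)+\mathfrak b(t)+\mathfrak c(t),\qquad \mathfrak b(t):=\sqrt{2\gamma}\int_{t_n}^t(B_s-B_{t_n})\D s,
\]
where $\norm{\mathfrak c(t)}_w\le Ch^2Q_n$ by \eqref{eq:instep}. Let $H_n:=\nabla^2U(\mathbf X(t_n))$, and denote the Taylor remainder by
\[
\mathcal T(a):=\nabla U(\mathbf X(t_n)+a)-\nabla U(\mathbf X(t_n))-H_na .
\]
The midpoint rule is exact for affine functions, so
\begin{equation}
\mathfrak q_n=H_n\int\bigl(\mathfrak b(t)-\mathfrak b(t_n')\bigr)\D t+H_n\int\bigl(\mathfrak c(t)-\mathfrak c(t_n')\bigr)\D t+\int\bigl(\mathcal T(a(t))-\mathcal T(a(t_n'))\bigr)\D t,
\label{eq:quadrature}
\end{equation}
with integrals over $[t_n,t_{n+1}]$. The first term has conditional mean zero and norm at most $Ch^{5/2}Q_n$. The second has norm at most $Ch^3Q_n$.

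For the third term we split the velocity. At each site $j$, couple $\mathbf V_j(t_n)$ optimally with a vector $V_j^*\sim\mathcal N(0,I_p)$. Put $V_j':=\E[V_j^*\,|\,\mathbf V_j(t_n)]$ and $V'':=\mathbf V(t_n)-V'$. Jensen's inequality and \eqref{eq:sites} give
\[
\E|V_j'|^4\le3p^2,\qquad \norm{V''}_w^2\le2D_n .
\]
Write $a=a'+a''$ with $a'(t):=(t-t_n)V'+\mathfrak b(t)$. Then
\[
\bigl(\E|a_j'|^4\bigr)^{1/4}\le Ch\sqrt p\quad\text{for all }j,\qquad \norm{a''}_w\le C\bigl(h\sqrt{D_n}+h^2Q_n\bigr).
\]
By Assumption~\ref{ass:U} and Lemma~\ref{lem:propagation},
\[
|\mathcal T(a')_i|\le\frac12\sum_{j,k}M_{ijk}|a_j'||a_k'|,\qquad |\mathcal T(a)-\mathcal T(a')|_w\le2M|a''|_w .
\]
Hence $\norm{\mathcal T(a(t))}_w\le C(h^2p\sqrt\V+h\sqrt{D_n}+h^2Q_n)$. By \eqref{eq:scales} and \eqref{eq:quadrature}, $\mathfrak q_n$ is small.

\medskip\noindent\textbf{Step 2: the defect and its integral.}
Define the defect $R(t)$ on $[t_{n_1},t_{n_2}]$ by
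\[
\mathbf V(t)=\mathbf V(t_{n_1})-\int_{t_{n_1}}^t\bigl(\nabla U(\mathbf X)+\gamma\mathbf V\bigr)\D s+\sqrt{2\gamma}\,(B_t'-B'_{t_{n_1}})+R(t),
\]
and let $S(t):=\int_{t_{n_1}}^tR(s)\D s$. For $t\in[t_n,t_{n+1}]$, \eqref{eq:sgubu} and the definition of $B'$ give
\begin{equation}
\begin{aligned}
R(t)-R(t_n)={}&\int_{t_n}^t\bigl(\nabla U(\mathbf X(s))-\nabla U(\mathbf Y_n)\bigr)\D s+\bigl(t-t_n-h\mathbf 1_{\{t\ge t_n'\}}\bigr)\nabla U(\mathbf Y_n)\\
&+\mathbf 1_{\{t\ge t_n'\}}\Bigl(\frac{2(t-t_n')}h(h\eta_n+\mathfrak r_n)-h\eta_n\Bigr).
\end{aligned}
\label{eq:defect}
\end{equation}
At $t=t_{n+1}$ this equals $\mathfrak q_n+\mathfrak r_n$, which is small. Thus $\norm{R(t_n)}_w\le C\bar\delta$ for $n_1\le n\le n_2$.

Next integrate \eqref{eq:defect} over the step. The first term gives a vector of norm at most $Ch^3Q_n$. The second term gives zero. The third gives $\frac h4(\mathfrak r_n-h\eta_n)$, which has conditional mean zero. By \eqref{eq:residual} and \eqref{eq:scales}, the sequence $S(t_{n+1})-S(t_n)-hR(t_n)$ is small, so $\norm{S(t_n)}_w\le C\bar\delta$ for $n_1\le n\le n_2$.

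Finally, \eqref{eq:defect} has norm at most $ChQ_n+\norm{\mathfrak r_n}_w$. Integrating over part of a step, we obtain $\norm{S(t)}_w\le C\bar\delta$ for all $t\in[t_{n_1},t_{n_2}]$.

\medskip\noindent\textbf{Step 3: stability.}
Let $(X^e,V^e)$ be the exact solution driven by $B'$ and started from $\mathbf Z_{n_1}$ at time $t_{n_1}$. Put
\[
\chi:=\mathbf X-X^e-S,\qquad \chi':=\mathbf V-V^e-R+\gamma S .
\]
Both vanish at time $t_{n_1}$. With $\nabla U(\mathbf X)-\nabla U(X^e)=H_t(\mathbf X-X^e)$, they solve
\[
\dot\chi=\chi'-\gamma S,\qquad \dot\chi'=-H_t\chi-\gamma\chi'+(\gamma^2-H_t)S .
\]
This is \eqref{eq:linear} with a source of size $C|S|_w$, on an interval of length at most $\tau$. The estimate in Appendix~\ref{app:propagation} and Duhamel's formula give $\norm{(\chi,\chi')(t_{n_2})}_w\le C\bar\delta$. Adding the bounds on $R(t_{n_2})$ and $S(t_{n_2})$ proves the lemma.
\end{proof}

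\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:bias}}
\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L:=\lfloor\tau/h\rfloor$ and $b:=Lh\in[\tau/2,\tau]$, so that $\lambda b\le\mu$. Write $n=n_0+JL$ with $0\le n_0<L$, and put $n_k:=n_0+kL$. We apply Theorem~\ref{thm:transfer} with
\[
\mathcal F^k=\mathcal F_{n_k},\qquad Z^k=\mathbf Z_{n_k},\qquad Z^*=\Phi'_{0,n_0}(\tilde Z),\qquad \Lambda=A_r,
\]
and with $B^k$ given by the increments of $B'$ on $[t_{n_{k-1}},t_{n_k}]$.

Since $\dist(i,A_r)\ge\max\{\dist(i,A)-r,0\}$,
\[
\sum_{r\ge0}e^{-2\mu r}e^{-4\mu\,\dist(i,A_r)}\le w_i\sum_{r\ge0}e^{-2\mu|r-\dist(i,A)|}\le Cw_i .
\]
Summing \eqref{eq:transfer} with the weights $e^{-2\mu r}$ therefore gives
\[
D_n\le C\sum_{k=0}^Je^{-4\mu(J-k)}\norm{\Delta^k}_w^2 .
\]
For $k\ge1$, Lemma~\ref{lem:block} bounds $\Delta^k$. For $k=0$, Lemma~\ref{lem:propagation} and \eqref{eq:moments} give
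\[
\norm{\Delta^0}_w\le\norm{\mathbf Z_{n_0}-\Phi'_{0,n_0}(\mathbf Z_0)}_w+C\sqrt{\mathcal E_0},
\]
and Lemma~\ref{lem:block} bounds the first term. Let $F_n:=e^{-\lambda nh}\mathcal E_0+\delta^2$. Since $\lambda nh\le\mu(J+1)$, there is a constant $C_1$ of the type $C$ such that
\begin{equation}
D_n\le C_1F_n+C_1h^2\sum_{j\ge0}e^{-4\mu j}\max\bigl\{D_l:\ l\ge0,\ n-(j+1)L\le l<n\bigr\}.
\label{eq:recursion}
\end{equation}

Choose $h_0$ as the largest number in $(0,\tau/2]$ such that
\[
C_1h_0^2\sum_{j\ge0}e^{-4\mu j}e^{\mu(j+1)}\le\frac12 .
\]
Then $h_0\ge C^{-1}$. For $l\ge n-(j+1)L$ we have $F_l\le e^{\mu(j+1)}F_n$. So, for $h\le h_0$, \eqref{eq:recursion} and induction on $n$ give
\begin{equation}
D_n\le2C_1\bigl(e^{-\lambda nh}\mathcal E_0+\delta^2\bigr),\qquad\forall n\ge0 .
\label{eq:Dn}
\end{equation}
As $A\subset A_0$, the left side of \eqref{eq:main} is at most $D_n$.
\end{proof}

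\begin{proof}[Proof of Corollary~\ref{cor:bias}]
We argue as in \cite[Appendix~B.5]{YZ}. Each half step without force is a nondegenerate Gaussian kernel with a linear mean. The first half step makes the chain strong Feller, and the last gives it a positive transition density. Hence there is at most one invariant distribution.

Theorem~\ref{thm:main} for the set of all sites and $\mathbf Z_0=0$ gives $\sup_n\E|\mathbf Z_n|^2<\infty$. The Krylov--Bogoliubov theorem then yields an invariant distribution $\pi_h$ with a finite second moment. Take $\mathbf Z_0\sim\pi_h$ in \eqref{eq:main} and let $n\to\infty$ to get the bound $C\delta$. With \eqref{eq:growth}, this gives \eqref{eq:bias}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}
\label{app:uniform}

By duality and mollification, it suffices to test against functions $f$ as in Corollary~\ref{cor:hessian}. Keep the indices $n_0,\dots,n_J=n$ of Appendix~\ref{app:main}, and set $n_{-1}:=0$. Put
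\[
f_k:=P_{(n-n_k)h}f,\qquad \tilde\Delta^k:=\mathbf Z_{n_k}-\Phi'_{n_{k-1},n_k}(\mathbf Z_{n_{k-1}}).
\]
The increments of $B'$ after time $t_{n_{k-1}}$ are independent of $\mathcal F_{n_{k-1}}$. Hence $\E f_k(\mathbf Z_{n_k}-\tilde\Delta^k)=\E f_{k-1}(\mathbf Z_{n_{k-1}})$, and
\[
\E f(\mathbf Z_n)-\E f(Z_{nh})=\sum_{k=0}^J\E\bigl[f_k(\mathbf Z_{n_k})-f_k(\mathbf Z_{n_k}-\tilde\Delta^k)\bigr].
\]
The function $\m$ is $1$-Lipschitz for $|\cdot|_w$. By \eqref{eq:gradient}, the absolute value of the $k$th term is at most
\[
Ce^{-\lambda(J-k)b/2}\,\E\Bigl[\bigl(\m(\mathbf Z_{n_k})+|\tilde\Delta^k|_w\bigr)|\tilde\Delta^k|_w\Bigr].
\]
By \eqref{eq:sites}, \eqref{eq:Dn} and Lemma~\ref{lem:block},
\[
\E\,\m(\mathbf Z_{n_k})^2\le C(\mathcal E_0+\delta^2),\qquad \norm{\tilde\Delta^k}_w^2\le C(h^2\mathcal E_0+\delta^2).
\]
Apply the Cauchy--Schwarz inequality and sum over $k$, using $\lambda b\ge\mu/2$. \qed

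\subsection{Proof of Theorem~\ref{thm:tree}}
\label{app:tree}

Let the tree have depth $D$, so that $N=2^{D+1}-1$, and put $a:=2^{\kappa-1}<2^{-1/2}$. Let $(Kx)_i$ be the sum of $x_j$ over the children $j$ of $i$, with $(Kx)_i=0$ at a leaf. Then $\norm K\le\sqrt2$. With $y:=(I-aK)x$, define
\[
U(x):=\sum_{i\text{ leaf}}u(y_i)+\frac12\sum_{i\text{ not leaf}}y_i^2,\qquad u(s):=\frac{s^2}2+\epsilon\sin s,\qquad 0<\epsilon\le\frac12 .
\]
Then $\nabla^2U\succeq mI$ with $m:=\frac12(1-a\sqrt2)^2$, and Assumption~\ref{ass:lsi} holds with $\rho=m$. Only sites at distance at most $2$ interact, and all second and third derivatives are uniformly bounded. So Assumption~\ref{ass:U} holds with an $M\ge1$ that is independent of $D$. Also $|\nabla U(0)|\le\sqrt d$.

Fix $\gamma>(2M+m)/\sqrt m$. The assumptions of \cite[Corollary~8]{YZ} then hold. For noise with covariance $I_d$, that result and the formula for constant covariance in \cite[Section~5.4]{YZ} state that every $C^1$ function $f$ with bounded gradient satisfies
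\[
\lim_{h\to0}\frac{\pi_h(f)-\pi(f)}h=\frac1{2\gamma}\,\mathrm{Cov}_\pi\Bigl(f,\ U+\frac12|v|^2\Bigr).
\]
Under $\pi$ the variables $y_i$ are independent, and $x_o=\sum_ia^{\mathrm{depth}(i)}y_i$. The sites that are not leaves contribute nothing to the covariance, because their $y_i$ are symmetric. For $f=x_o$, the limit therefore equals
\[
\frac{(2a)^D}{2\gamma}\,c(\epsilon),\qquad c(\epsilon):=\mathrm{Cov}\bigl(s,u(s)\bigr)\quad\text{for }s\text{ with density proportional to }e^{-u}.
\]
We have $c(0)=0$. For $G\sim\mathcal N(0,1)$, $\E[G\sin G]=e^{-1/2}$ and $\E[G^3\sin G]=2e^{-1/2}$, so
\[
c'(0)=\frac32\E[G\sin G]-\frac12\E[G^3\sin G]=\frac12e^{-1/2}>0 .
\]
Fix a small $\epsilon$ with $c(\epsilon)>0$. Since $(2a)^D=2^{\kappa D}\ge(N/2)^\kappa$, the theorem follows. \qed

\end{document}
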